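\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Circle actions near parabolic orbits: a short proof]
{A short proof of the existence of a smooth Hamiltonian circle action
near parabolic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kudryavtseva and Martynchuk that a
$C^\infty$ integrable system with two degrees of freedom has a free
$C^\infty$ Hamiltonian circle action near each parabolic orbit. Conservation
of energy forces the two equations for a trajectory to close up to have a
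common smooth factor. One application of Hadamard's lemma and one of the
implicit function theorem then give a smooth period, on regular and singular
fibres at once. We also recover the normal form and the structural stability
of parabolic orbits, and show that the periodic integral depends continuously
on the system.

\smallskip
\noindent\textit{Keywords}: integrable system; parabolic orbit; circle
action; first return map; structural stability.

\noindent\textit{Subject classification}: 37J35, 53D20, 70H06
\end{abstract}

\maketitle

\section{Introduction}

In an integrable system with two degrees of freedom, a family of elliptic
periodic orbits typically meets a family of hyperbolic ones at a
\textit{parabolic orbit}. The model is the circle $x=y=\lambda=0$ in
$\R^3\times S^1$, with the first integrals
\begin{equation}\label{eq/model}
H=x^2-y^3+\lambda y,\qquad G=\lambda
\end{equation}
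and a symplectic form
\begin{equation}\label{eq/form}
\omega=g\,dx\wedge dy+d\lambda\wedge(d\varphi+A\,dx+B\,dy).
\end{equation}
Here $\varphi$ is the coordinate on $S^1$, and $g\ne0$, $A$, $B$ are smooth
functions of $(x,y,\lambda)$. Throughout, smooth means $C^\infty$, and
$S^1=\R/\mathbb Z$.

In the model, $G$ generates a free circle action. For an arbitrary parabolic
orbit, singularity theory provides \eqref{eq/model}--\eqref{eq/form} only near
one point, with $\varphi$ in an interval, and the circle action has to be
constructed. For systems that have such an action, smooth structural
stability goes back to Lerman and Umanskii \cite{LU} and Kalashnikov
\cite{Kal}. Zung \cite{Zung} constructed the action for analytic systems. The
smooth case was settled by Kudryavtseva and Martynchuk
\cite[Theorem~2.3]{KM}, and their theorem underlies the smooth symplectic
classification in \cite{KM2}.

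The proof in \cite{KM} shows that the first return map of the flow of $G$
moves each point along the reduced flow of $H$ for a time $u$ which is a
smooth function of the point. This time is first written on a section as an
integral with a square-root singularity. The integral is shown to be smooth
and is extended along the fibres. The smoothness of the extension is then
checked separately on the two open strata of the space of fibres, on the
elliptic and hyperbolic branches (by the theory of non-degenerate
singularities \cite{CV,MZ}), and at the cusp (by controlling the limits of all
derivatives).

In this paper we keep the reduction to the return map, but obtain $u$ as an
implicit function. If $(x,y)$ and $(\bar x,\bar y)$ have the same energy for a
given $\lambda$, then
$$
(\bar x-x)(\bar x+x)=(\bar y-y)(\bar y^2+\bar y y+y^2-\lambda).
$$
Let $(\bar x,\bar y)$ be the image of $(x,y)$ under the return map followed by
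the flow of $H$ for time $-t$. The identity shows that $\bar x-x$ and
$\bar y-y$ have a common smooth factor $w$, and it turns out that
$\partial_tw\ne0$. Solving $w=0$ for $t$ gives $u$. The argument involves no
singular integral, no result on elliptic or hyperbolic orbits, and no
distinction between types of fibres. Its two non-degeneracy conditions are
open, so it also proves that the periodic integral depends continuously on the
system, a point left open in \cite[Section~4]{KM}.

The closest later work that we know is that of Martynchuk and V\~u Ng\d{o}c
\cite[Section~2]{MV}, on maps of the plane that preserve $x^2\pm y^k$, without
a parameter. They compute the linear part of the map, construct an isotopy to
the identity by a weighted rescaling, divide its velocity by the Hamiltonian
vector field, and integrate the quotient. Step~1 below is their computation of
the linear part for $k=3$. After that we divide the displacement of the map
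itself, so that no isotopy has to be constructed or integrated. The division
is the simplest case of de~Rham's lemma \cite{dR}, and its outcome
\eqref{eq/division} has the form of a discrete gradient scheme from numerical
analysis \cite{MQR}. Shifts along a flow by a smooth time function were
studied systematically by Maksymenko \cite{Mak}. The passage from a smooth
period to an action variable is the classical one; see Duistermaat
\cite{Dui}.

\section{Main results}\label{sec/main}

Let $F=(\tilde H,G)\colon U\to\R^2$ be a smooth integrable system on a
symplectic $4$-manifold $(U,\omega)$, with the convention
$i_{X_f}\omega=-df$. Let $\beta$ be a closed one-dimensional orbit along which
$dG\ne0$, and let $P\in\beta$. The orbit is \textit{parabolic} if $P$ is
parabolic for $(\tilde H,G)$ in the following sense
\cite[Definition~2.1]{BGK}. A point $P$ with $d\ell(P)\neq0$ and
$df(P)=k\,d\ell(P)$ is parabolic for a pair of functions $(f,\ell)$ if, at
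$P$,
\begin{itemize}
\item[(a)] the restriction of $f$ to $\{\ell=\ell(P)\}$ has a Hessian of
rank~$1$;
\item[(b)] the third differential of this restriction is non-zero on the
kernel of that Hessian;
\item[(c)] the Hessian of $f-k\ell$ has rank $3$.
\end{itemize}

Like \cite{KM}, we start from the classical normal form of a cusp: \textit{near
a parabolic point of a smooth pair $(f,\ell)$ on a $3$-manifold there are
coordinates $(x,y,\lambda)$, centred at that point, in which}
\begin{equation}\label{eq/cusp}
\ell=\ell(P)\pm\lambda,\qquad
f=f_0(\lambda)+f_1(\lambda)(x^2-y^3+\lambda y),\qquad f_1\ne0.
\end{equation}
This statement involves neither a symplectic form nor a closed orbit; see
\cite[Proposition~2.1]{BGK}.\footnote{That paper treats analytic functions,
but its tools, the Morse lemma with parameters and the versality theorem
\cite[\S8]{AGV}, also hold for smooth ones. They give
$f=f_0(\lambda)\pm(x^2-y^3+\kappa(\lambda)^4\lambda y)$ with $\kappa>0$, for a
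suitable sign of $\lambda$. Substituting $(\kappa^3x,\kappa^2y)$ for $(x,y)$
gives \eqref{eq/cusp}.}

Apply it on a small $3$-ball $D$ through $P$ that is transverse to $X_G$; we
shrink $D$ whenever necessary. Shift $G$ and choose its sign so that
$G=\lambda$, and put $H=(\tilde H-f_0(G))/f_1(G)$. The time $\varphi$ along
the flow of $X_G$ completes $p=(x,y,\lambda)$ to a chart $D\times I$, where
$I$ is an interval and $D=\{\varphi=0\}$. In this chart $X_G=\partial_\varphi$
and \eqref{eq/model}--\eqref{eq/form} hold. The projection
$\pr\colon D\times I\to D$ sends $X_H$ to
$$
Z=\frac1g\big((3y^2-\lambda)\,\partial_x+2x\,\partial_y\big),
$$
the Hamiltonian field of $H$ for the forms $\omega_\lambda=g\,dx\wedge dy$ on
the planes $\lambda=\mathrm{const}$.

Let $\phi^t$ be the flow of $Z$, and let $\Phi^{t,s}$ be the time-$t$ map of
$X_H$ composed with the time-$s$ map of $X_G$. Since $Z(0)=0$ and $X_H$
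vanishes on $\beta$, these maps are defined for any bounded range of times,
near $0$ and near $\beta$ respectively. If $T$ is the least period of $X_G$ on
$\beta$, the \textit{first return map} is $\mu=\pr\circ\,\Phi^{0,T}|_D$. It
fixes the origin and preserves $H$, $\lambda$ and $\omega_\lambda$.

\begin{theorem}\label{theorem/shift}
Let $\mu$ be the first return map, or any other orientation-preserving
diffeomorphism germ of $(D,0)$ that preserves $H$ and $\lambda$. Then there is
a smooth function $u$ such that $\mu(p)=\phi^{u(p)}(p)$ for all $p$ near the
origin.
\end{theorem}

\begin{proof}
Write
$$
\phi^{-t}(\mu(p))=(\bar x,\bar y,\lambda).
$$
The functions $\bar x,\bar y$ of $(t,p)$ are smooth near $\R\times\{0\}$ and
vanish for $p=0$. We have to solve the two equations $\bar x=x$, $\bar y=y$
for the single unknown $t$.

\smallskip
Step 1: the linear part. Fix $t$ and put $\lambda=0$, so that
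$\bar x^2-\bar y^3=x^2-y^3$. The quadratic terms give $\partial_x\bar x=\pm1$
and $\partial_y\bar x=0$ at the origin. On the $y$-axis we therefore have
$\bar y^3-y^3=\bar x^2=O(y^4)$, whence $\partial_y\bar y=1$. The Jacobian is
positive, so $\partial_x\bar x=1$. Thus the linear part is a shear
$(x,y)\mapsto(x,y+c(t)x)$. The linearisation of $Z$ on this plane is
$(2x/g(0))\,\partial_y$, so
$$
c(t)=c(0)-2t/g(0).
$$
Let $t_0$ be the zero of $c$. From now on we work near $(t,p)=(t_0,0)$.

\smallskip
Step 2: the common factor. Conservation of $H$ reads
\begin{equation}\label{eq/energy}
(\bar x-x)\,a=(\bar y-y)\,b,\qquad
a=\bar x+x,\quad b=\bar y^2+\bar yy+y^2-\lambda.
\end{equation}
At $(t_0,0)$ we have $\partial_xa=2$ and $db=-d\lambda$, so $(a,b,y,t)$ are
local coordinates. On the hyperplane $a=0$, the function $\bar y-y$ vanishes
where $b\ne0$ by \eqref{eq/energy}, and hence everywhere by continuity. By
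Hadamard's lemma, $\bar y-y=wa$ for a smooth function $w$. Substitute this in
\eqref{eq/energy} and cancel $a$, which is non-zero on a dense set. We get
\begin{equation}\label{eq/division}
\bar x-x=w\,b,\qquad \bar y-y=w\,a.
\end{equation}

\smallskip
Step 3: the implicit function. Return to the variables $(t,x,y,\lambda)$ and
differentiate $\bar y-y=wa$ with respect to $x$ at $p=0$, where $a=0$. This
gives $c(t)=2w(t,0)$. Hence
$$
w(t_0,0)=0,\qquad \partial_tw(t_0,0)=-1/g(0)\ne0.
$$
The implicit function theorem gives a smooth function $u$ with
$w(u(p),p)=0$. By \eqref{eq/division}, $\phi^{-u(p)}(\mu(p))=p$.
\end{proof}

To pass to the circle action we use one standard identity. Regarded as a map
of $(t,s,m)\in\R^2\times U$, the action $\Phi$ satisfies
\begin{equation}\label{eq/pullback}
\Phi^*\omega=\omega+dH\wedge dt+dG\wedge ds.
\end{equation}
Indeed, each $\Phi^{t,s}$ preserves $\omega$, $H$ and $G$. So the two sides
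agree on vectors tangent to $U$, and on both sides the contractions with
$\partial_t$ and $\partial_s$ are $-dH$ and $-dG$.

\begin{theorem}[Kudryavtseva--Martynchuk]\label{theorem/main}
Let $\beta$ be a parabolic orbit of a smooth integrable system
$F\colon U\to\R^2$. On some neighbourhood of $\beta$ there is a smooth first
integral $J$ whose Hamiltonian flow is a free circle action preserving $F$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem/shift}, for $p\in D$ the point $\Phi^{-u(p),T}(p)$
projects to $p$. It therefore equals $(p,r(p))$, where $r$ is smooth and
$r(0)=0$. With $\tau_1=-u$ and $\tau_2=T-r$ we obtain
$\Phi^{\tau_1(p),\tau_2(p)}(p)=p$. Consequently the smooth map
$$
E(p,\theta)=\Phi^{\theta\tau_1(p),\,\theta\tau_2(p)}(p)
$$
is $1$-periodic in $\theta$. Let $\omega_D$ be the restriction of $\omega$ to
$D$, and let $\alpha=\tau_1\,dH+\tau_2\,dG$, a $1$-form on $D$. By
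\eqref{eq/pullback},
$$
E^*\omega=\omega_D+\alpha\wedge d\theta-\theta\,d\alpha.
$$
The left-hand side is periodic in $\theta$, so $d\alpha=0$. Thus $\alpha=dJ$
for a smooth function $J$ on $D$ with $J(0)=0$, and on $D\times S^1$ we have
\begin{equation}\label{eq/tube}
E^*\omega=\omega_D+dJ\wedge d\theta,\qquad F(E(p,\theta))=F(p).
\end{equation}

Since $dJ(0)=T\,d\lambda$, the form $E^*\omega$ is non-degenerate along
$\{0\}\times S^1$, so $E$ is a local diffeomorphism there. Since $T$ is the
least period, $E$ maps this circle bijectively onto $\beta$. After shrinking
$D$, the map $E$ is therefore a diffeomorphism of $D\times S^1$ onto a
neighbourhood of $\beta$. By \eqref{eq/tube}, the rotation of $S^1$, which is
a free action, preserves $F$ and is generated by $J$.
\end{proof}

This completes the proof of the main theorem. We now derive the other
statements of \cite{KM}.

\begin{remark}\label{remark/constant}
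If a smooth function on $D$ has a differential which is a combination of $dH$
and $dG$, as $J$ does, then it is constant on the connected components of the
level sets of $(H,G)$. Indeed, a level set consists of at most one critical
point and countably many connected regular curves, and the function is
constant on each curve. So it takes countably many values on the level set,
and only one value on each connected subset.
\end{remark}

\begin{corollary}\label{corollary/hamiltonian}
Let $\Psi$ be an $F$-preserving symplectic map from a neighbourhood of $P$
into $D\times I$. Near $P$, it is the time-$1$ map of a smooth Hamiltonian $S$
which is constant on the connected components of the level sets of $F$. The
first return map is the time-$1$ map of a smooth family of Hamiltonian vector
fields for the forms $\omega_\lambda$.
\end{corollary}

\begin{proof}
The map $\Psi$ preserves $X_G=\partial_\varphi$, so near $P$ it has the form
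$\Psi(p,\varphi)=(\nu(p),\varphi+\rho(p))$. Here $\nu$ preserves $H$,
$\lambda$ and $\omega_\lambda$. It fixes the origin, the only critical point
of $H|_{\lambda=0}$. By Theorem~\ref{theorem/shift}, $\nu(p)=\phi^{u(p)}(p)$.
Correcting the $\varphi$-coordinate by the flow of $X_G$, we get
$$
\Psi(p,\varphi)=\Phi^{u(p),v(p)}(p,\varphi)
$$
with $v$ smooth. By \eqref{eq/pullback}, the equality $\Psi^*\omega=\omega$
means that
$$
du\wedge dH+dv\wedge dG=0.
$$
Thus $u\,dH+v\,dG=dS$ for a function $S(p)$, to which
Remark~\ref{remark/constant} applies. Contracting the same identity with
$\xi=X_H$ or $\xi=X_G$ gives $\xi(u)\,dH+\xi(v)\,dG=0$. As $dH$ and $dG$ are
independent on a dense set, $u$ and $v$ are constant along both flows. Hence
the time-$1$ map of $X_S=uX_H+vX_G$ is $\Psi$.

For the last assertion take $\Psi=\Phi^{0,T}$. Then $\nu=\mu$, and $X_S$
projects to $uZ$, the Hamiltonian field of $S$ for $\omega_\lambda$.
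\end{proof}

\section{Normal form and structural stability}

The map $E$ nearly gives the normal form of \cite[Theorem~3.1]{KM}. It remains
to make $J$ one of the coordinates. By a \textit{fibre} we mean a connected
component of a level set in the neighbourhood considered.

\begin{theorem}\label{theorem/normal}
Every parabolic orbit has a neighbourhood $D^3\times S^1$ with coordinates
$(x,y,\lambda,\varphi)$ in which $\omega$ has the form \eqref{eq/form} and the
fibres of $F$ are those of $(x^2-y^3+\lambda y,\lambda)$. In particular, any
two parabolic orbits have fibrewise diffeomorphic neighbourhoods.
\end{theorem}

\begin{proof}
We check that the origin of $D$ is parabolic for the pair $(H,J)$. Condition
(c) holds with $k=0$. Let $O_j$ denote terms of order at least $j$ in $(x,y)$.
On the plane $\lambda=0$ we have $dJ=\tau_1\,dH$, so
$J(x,y,0)=\tau_1(0)x^2+O_3$. The surface $J=0$ is therefore a graph
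$\lambda=Cx^2+O_3$, with $C=-\tau_1(0)/T$. On it
$H=x^2-y^3+Cx^2y+O_4$, which gives (a) and (b).

Now \eqref{eq/cusp}, applied to $(H,J)$, gives new coordinates on $D$ with
$\lambda=\pm J$. Put $\varphi=\pm\theta$, with the same sign. Every $2$-form
on $D$ can be written as $g\,dx\wedge dy+d\lambda\wedge(A\,dx+B\,dy)$, so
\eqref{eq/tube} becomes \eqref{eq/form}. By Remark~\ref{remark/constant}, $J$
is constant on the fibres of $(H,G)$. Since $dG=(dJ-\tau_1\,dH)/\tau_2$, the
same remark in the new coordinates shows that $G$ is constant on the fibres of
$(H,J)$. So the two pairs have the same fibres.
\end{proof}

For the rest of this section, let $F_n\colon U\to\R^2$ be integrable systems
that converge to $F$ in $C^\infty$ on compact sets. This topology is
metrisable, so it suffices to consider sequences. The change of variables that
turned $F$ into $(H,G)$ turns $F_n$, near $\beta$, into a pair $(H_n,G_n)$;
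such a change does not affect parabolicity \cite[Remark~2.2]{BGK}. For the
$n$th system we use the coordinates $(x,y,\lambda=G_n)$ on $D$, with $x,y$ as
in Section~\ref{sec/main}, and extend them along the flow of $X_{G_n}$. We
define $\pr_n$, $\phi_n^t$, $\Phi_n^{t,s}$ and
$\mu_n=\pr_n\circ\,\Phi_n^{0,T}|_D$ as before. These charts and maps converge
in $C^\infty$, on fixed neighbourhoods, to those of $F$.

\begin{corollary}[{cf.\ \cite[Corollary~3.2]{KM}}]\label{corollary/stability}
For large $n$, the system $F_n$ has a parabolic orbit $\beta_n$ close to
$\beta$. Near $\beta_n$ it has a smooth periodic integral and is fibrewise
diffeomorphic to $F$ near $\beta$.
\end{corollary}

\begin{proof}
The degenerate critical points of $H$ on the planes $\lambda=\mathrm{const}$
are the zeros of the map
$$
(H_x,\ H_y,\ H_{xx}H_{yy}-H_{xy}^2)=(2x,\ \lambda-3y^2,\ -12y),
$$
which has an invertible differential at the origin. For large $n$, the same
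map for $H_n$ has exactly one zero $P_n$ in a fixed small ball, and
$P_n\to0$. Conditions (a)--(c) hold at $P_n$ by continuity. Since $\mu_n$
preserves $H_n$ and $\lambda$, the point $\mu_n(P_n)$ is also a zero. It tends
to $0$, so $\mu_n(P_n)=P_n$ for large $n$. The orbit through $P_n$ is thus
closed and parabolic, and Theorems~\ref{theorem/main}
and~\ref{theorem/normal} apply to it.
\end{proof}

The circle action persists in a stronger sense as well.

\begin{proposition}\label{proposition/continuity}
There is a neighbourhood $V$ of $\beta$ such that, for large $n$, the system
$F_n$ has a free $F_n$-preserving Hamiltonian circle action on an open set
containing $V$, and the generators $J_n$ converge to $J$ in $C^\infty(V)$.
\end{proposition}

\begin{proof}
Write $\phi_n^{-t}(\mu_n(p))=(\bar x_n,\bar y_n,\lambda)$ near $(t_0,0)$. Let
$a_n$ and $-b_n$ be the averages of $\partial_xH_n$ and $\partial_yH_n$ over
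the segment from $(x,y,\lambda)$ to $(\bar x_n,\bar y_n,\lambda)$.
Conservation of $H_n$ reads $(\bar x_n-x)a_n=(\bar y_n-y)b_n$. For the
unperturbed system these averages give exactly the functions $a,b$ in
\eqref{eq/energy}, so $a_n\to a$ and $b_n\to b$ in $C^\infty$.

For large $n$, the functions $(a_n,b_n,y,t)$ are therefore coordinates whose
range contains a fixed box centred at $(0,0,0,t_0)$, and Step~2 applies in
this box. If $h_n$ is the expression of $\bar y_n-y$ in these coordinates,
the common factor is
$$
w_n(a,b,y,t)=\int_0^1(\partial_1h_n)(\sigma a,b,y,t)\,d\sigma.
$$
Hence $w_n\to w$ in $C^\infty$, also as functions of $(t,p)$. Since
$\partial_tw(t_0,0)\ne0$, the equations $w_n=0$ have solutions $t=u_n(p)$ on a
fixed ball, and $u_n\to u$ in $C^\infty$.

The formulas in the proof of Theorem~\ref{theorem/main} now give maps
$E_n\to E$ on a fixed compact solid torus and functions $J_n\to J$, normalised
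by $J_n(P)=0$, which satisfy \eqref{eq/tube} for $F_n$. As $E$ is an
embedding, so is $E_n$ for large $n$, and $E_n^{-1}\to E^{-1}$ in $C^\infty$
on a fixed neighbourhood $V$ of $\beta$.
\end{proof}

\section{Discussion}

Theorem~\ref{theorem/shift} rests on two facts at a single point: the
differentials of $a$ and $b$ are independent, and $w$ has a simple zero in
$t$. The first fact uses the parameter $\lambda$, through $db=-d\lambda$. It
is therefore useful to treat the whole unfolding at once, rather than one
plane or one fibre at a time. For comparison, the quarter turn preserves
$x^4+y^4$ but is not a smooth shift along its Hamiltonian flow \cite{KM}. In
that example the analogues of $a$ and $b$ vanish to order at least three, and
Step~2 does not apply.

In \cite[Section~4]{KM} it is conjectured that the fibrewise diffeomorphism of
Corollary~\ref{corollary/stability} can be taken close to the identity. Two
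ingredients are proposed there: continuous dependence of the periodic integral
on the system, and a uniform versality theorem.
Proposition~\ref{proposition/continuity} supplies the first. We have not
addressed the second.

\end{document}
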